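\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\blt}{\blacktriangleleft}
\newcommand{\brep}{\textup{\textsc{BoundRep}}}
\newcommand{\ext}{\textup{\textsc{RepExt}(\textsf{UNIT INT})}}
\newcommand{\computationproblem}[3]{\begin{center}\fbox{%
\begin{tabular}{rp{11cm}}
{\bf Problem:}&#1\\ {\bf Input:}&#2\\ {\bf Output:}&#3
\end{tabular}}\end{center}}

\title{Bounded Representations of Unit Interval Graphs by Two Sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bounded representation problem, a graph has to be represented by unit intervals,
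each placed within a given range. Klav\'{\i}k et al.\ proved that if the left-to-right
ordering of the components is prescribed, time $O(n^2+nD(r))$ suffices. Here $r$ is the
encoding length of the bounds and $D(r)$ is the cost of arithmetic on $r$-bit numbers.

We give a short proof of this theorem. If the intervals of non-adjacent vertices are
allowed to touch, one forward and one backward sweep find the left-most placement. A single
perturbation then separates the intervals which should be disjoint. Only $O(n)$ arithmetic
operations are needed, so the running time improves to $O(n+m+nD(r))$, where $m$ is the
number of edges. The same bound follows for extending partial unit interval representations.

\medskip\noindent
{\it Keywords:} unit interval graph, bounded representations, partial representation
extension, difference constraints
\end{abstract}

\section{Introduction}

Unit interval graphs are among the best understood geometric intersection graphs. By a
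theorem of Roberts~\cite{roberts}, they coincide with proper interval graphs, and they are
recognized in linear time~\cite{corneil,deng}. Finding a representation is more delicate
when the input restricts where the intervals may lie. Such questions were raised for interval
graphs by Klav\'{\i}k, Kratochv\'{\i}l and Vysko\v{c}il~\cite{kkv}, who asked to complete
a representation of which a part is already drawn.

For unit intervals, Klav\'{\i}k, Kratochv\'{\i}l, Otachi, Rutter, Saitoh, Saumell and
Vysko\v{c}il~\cite{source} studied the more general problem in which each position has a
lower and an upper bound. They showed that it is \textsf{NP}-complete, and their main theorem
solves it in almost quadratic time once the ordering of the components is given. Their proof
restricts the representations to a fine grid, analyzes the resulting semilattice, and descends
to its least element by $O(n^2)$ shifts. To make the shifts fast, the graph is pruned, the
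shifts are scheduled along a cycle of fractional positions, and numbers are kept in two
precisions.

Soulignac~\cite{soulignac1,soulignac2} later gave a quadratic-time algorithm for the version in
which the order of all endpoints is prescribed, and it covers unit circular-arc graphs as well.
It solves a longest path problem in a weighted digraph with cycles, the synthetic graph of
Pirlot~\cite{pirlot}, and it has to determine a suitable separation of the endpoints. We know
of no faster algorithm; see~\cite{st} for a recent account of this line of work.

In this paper, we show that neither repeated shifting nor a general path algorithm is needed.
Once the strict inequalities are relaxed, each position is updated just twice.

\subsection{Problems in Consideration}

A \emph{representation} of a graph $G$ assigns to every vertex $v$ a real \emph{position}
$\ell(v)$ such that distinct vertices $u$ and $v$ are adjacent exactly when
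$|\ell(u)-\ell(v)|\le 1$. The vertex $v$ is drawn as the closed interval
$[\ell(v),\ell(v)+1]$. Different components cover disjoint segments of the line, so they
appear in some left-to-right ordering.

\computationproblem{\brep}
{A graph $G$, and bounds $L(v)\in\mathbb Q\cup\{-\infty\}$ and
$U(v)\in\mathbb Q\cup\{+\infty\}$ for every vertex $v$.}
{A \emph{bounded} representation, that is, one with $L(v)\le\ell(v)\le U(v)$ for all $v$,
or the answer that there is none.}

\noindent In the version with a \emph{prescribed ordering}, the components must appear in a
given order $C_1\blt\cdots\blt C_c$. The partial representation extension problem \ext\ is the
case of \brep\ in which some vertices are \emph{pre-drawn}, meaning $L(v)=U(v)$, and the others
are unrestricted.

\subsection{Contribution and Outline}

Let $G$ have $n$ vertices and $m$ edges, and let $r\ge1$ be the total encoding length of the
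bounds. As in~\cite{source}, operations on numbers of logarithmic length take constant time,
and $D(r)\ge r$ is the number of bit operations needed to multiply or divide $r$-bit integers.
Since $m\le n^2$, the following result contains the $O(n^2+nD(r))$ bound
of~\cite[Theorem~1.3]{source}.

\begin{theorem}\label{thm:main}
There is an algorithm which solves \brep\ with a prescribed ordering $\blt$ in time
$O(n+m+nD(r))$.
\end{theorem}

\noindent Both applications given in~\cite{source} inherit the improvement.

\begin{corollary}\label{cor:appl}
Time $O(n+m+nD(r))$ suffices for \ext, and time $O(c!\,(n+m+nD(r)))$ suffices for \brep\ on
graphs with $c$ components.
\end{corollary}

Section~\ref{sec:prelim} leaves two possible vertex orderings for each component.
Section~\ref{sec:main} solves the problem for a fixed vertex ordering and then chooses between
the two. The corollary is derived in Section~\ref{sec:ext}.

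\heading{Sources of the Ideas.}
The outer frame of the proof is from~\cite{source}: sort indistinguishable vertices by their
lower bounds, treat the components greedily, push everything to the left, and check the upper
bounds last. We prove all that we use of it. The constraint digraph is essentially
Pirlot's~\cite{pirlot}, with its arcs named as in~\cite{soulignac1}.

Replacing strict inequalities by a small perturbation is a standard device. For
representations without bounds, Mitas~\cite{mitas} already combines a coarse position with a
correction given by longest paths in an acyclic digraph. An acyclic digraph of tight
constraints also appears in~\cite{source}, as the obstruction digraph. The shortcutting of
cycles in Lemma~\ref{lem:acyclic} is familiar from the theory of semiorders; see~\cite{isaak}.
The step which we believe to be new, and which replaces the shifting algorithm, is
Lemma~\ref{lem:sweeps}.

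\section{Notation and Preliminaries}\label{sec:prelim}

\heading{Consecutive Orderings.}
Vertices with the same closed neighborhood $N[v]$ are \emph{indistinguishable}, and the classes
of this equivalence are called \emph{groups}. A linear ordering of the vertices is
\emph{consecutive} if every closed neighborhood is a contiguous block of it. A representation
\emph{follows} an ordering if the positions are non-decreasing along it; such an ordering is
clearly consecutive. We need only the following classical facts, which concern orderings alone.

\begin{theorem}[Deng et al.~\cite{deng}, Corneil et al.~\cite{corneil}]\label{thm:classical}
Any two consecutive orderings of a connected graph differ only by permutations inside the groups
and possibly a reversal. In time $O(n+m)$, one can find a consecutive ordering or decide that
there is none.
\end{theorem}

\heading{Candidate Orderings.}
If some component has no consecutive ordering, we reject the input. Otherwise, we sort all
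vertices into one list by non-decreasing lower bounds. For each component, we take a consecutive
ordering and its reversal, and in both we rearrange every group to agree with the list. The two
resulting orderings are consecutive, and we call them the \emph{candidates} of the component.

Let $B$ be the smallest finite bound minus one, or $B=0$ if no bound is finite. A
\emph{solution} is a bounded representation respecting $\blt$. It is \emph{normal} if all
positions are at least $B-2n$ and on each component it follows a candidate.

\begin{lemma}\label{lem:normal}
If there is a solution, then there is a normal solution.
\end{lemma}

\begin{proof}
Consider $B$ together with all positions smaller than $B$. Whenever two successive ones differ by
more than $2$, translate everything on the left of this gap to the right until they differ by
$2$. This preserves the intersections and the order. The moved positions stay below every finite
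bound, so the bounds hold too. Afterwards, all positions are at least $B-2n$.

Next, for each group $u_1,\dots,u_s$, numbered as in the list, replace $\ell(u_i)$ by
$\min_{j\ge i}\ell(u_j)$. Every vertex receives an old position of a member of its group, so we
still have a representation respecting $\blt$. The new position is at most
$\ell(u_i)\le U(u_i)$ and at least $\min_{j\ge i}L(u_j)=L(u_i)$. Now sort a component by the new
positions, breaking ties by the list. This gives a consecutive ordering which agrees with the
list on every group, so it is a candidate by Theorem~\ref{thm:classical}.
\end{proof}

From now on, we replace every lower bound $-\infty$ by $B-2n$, which keeps all normal solutions.
Let $Q$ be the product of the denominators of the finite input bounds, and let $\delta=1/Q$. Then
the number $1$, all lower bounds and all finite upper bounds are integer multiples of $\delta$.

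\section{Bounded Representations with Prescribed Ordering}\label{sec:main}

In the first two subsections, we fix a consecutive ordering $v_1,\dots,v_k$ of a union of
components of $G$. We write $\ell_i$, $L_i$ and $U_i$ for the position and the bounds of $v_i$.

\subsection{The Two Sweeps}

Let $\rho(i)\ge i$ be the largest index of a vertex in $N[v_i]$. The function $\rho$ is
non-decreasing, since for $i<j<\rho(i)$ the block $N[v_{\rho(i)}]$ contains $v_i$ and thus also
$v_j$. For $i<j$, the vertices $v_i$ and $v_j$ are adjacent exactly when $j\le\rho(i)$. Hence a
vector $\ell$ is a representation following the ordering if and only if it satisfies these
constraints:
\begin{alignat*}{3}
&\text{\emph{steps}:}\qquad   & \ell_{i+1}       &\ge \ell_i           &\qquad&\text{for } i<k,\\
&\text{\emph{noses}:}\qquad   & \ell_{\rho(i)+1} &> \ell_i+1           &&\text{for } \rho(i)<k,\\
&\text{\emph{hollows}:}\qquad & \ell_i           &\ge \ell_{\rho(i)}-1 &&\text{for } \rho(i)>i.
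\end{alignat*}
A \emph{weak placement} is a vector which satisfies the lower bounds and these constraints with
$>$ relaxed to $\ge$. We enforce the steps and the noses from left to right, and then the hollows
from right to left:
\begin{alignat}{2}
f_j&=\max\bigl(\{L_j,\ f_{j-1}\}\cup\{f_i+1:\rho(i)+1=j\}\bigr)
   &\qquad&\text{for } j=1,\dots,k,\label{eq:forward}\\
y_i&=\max\{f_i,\ y_{\rho(i)}-1\}
   &&\text{for } i=k,\dots,1.\label{eq:backward}
\end{alignat}
Here $f_0=-\infty$. If $\rho(i)=i$, we put $y_i=f_i$, so that (\ref{eq:backward}) holds in this
case too. The key point is that the second sweep does not spoil the work of the first.

\begin{lemma}\label{lem:sweeps}
The vector $y$ is a weak placement, and every weak placement $\ell$ satisfies $\ell_i\ge y_i$ for
all $i$.
\end{lemma}

\begin{proof}
For a weak placement $\ell$, induction along (\ref{eq:forward}) gives $\ell\ge f$, and then
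induction along (\ref{eq:backward}) gives $\ell\ge y$.

The lower bounds and the hollows hold for $y$ by definition. We check the steps by downward
induction on $i$. If $\rho(i)=i$, then $y_i=f_i\le f_{i+1}\le y_{i+1}$. Otherwise
$i<\rho(i)\le\rho(i+1)$, so $y_{\rho(i)}\le y_{\rho(i+1)}$ by induction. Together with
$f_i\le f_{i+1}$, this gives $y_i\le y_{i+1}$ by (\ref{eq:backward}). Finally, for a nose with
$j=\rho(i)+1$, we have
\[
y_i+1=\max\{f_i+1,\ y_{j-1}\}\le\max\{f_j,\ y_j\}=y_j.\qedhere
\]
\end{proof}

\subsection{Separating Touching Intervals}

In $y$, the intervals of non-adjacent vertices may touch. To repair this, we view a constraint
which bounds $\ell_j$ from below by $\ell_i+w$ as an \emph{arc} $i\to j$ of weight $w$. So steps,
noses and hollows have weights $0$, $1$ and $-1$, and only hollows decrease the index. An arc is
\emph{tight} if $y_j=y_i+w$.

\begin{lemma}\label{lem:acyclic}
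The tight arcs form an acyclic digraph.
\end{lemma}

\begin{proof}
Otherwise, take a non-empty closed walk of tight arcs with the fewest noses. It contains a hollow,
and since its weights sum to zero, it also contains a nose. So somewhere along it, read
cyclically, a nose $i\to\rho(i)+1$ is followed by zero or more steps and then by a hollow
$\rho(j)\to j$. Then $y_i=y_j$, and $\rho(i)<\rho(j)$ implies $i<j$. As $y$ is non-decreasing, the
steps from $i$ to $j$ are tight. Using them in place of this part of the walk saves a nose, a
contradiction.
\end{proof}

Let $z_j$ be the maximum number of noses on a path of tight arcs ending in $j$, so $0\le z_j<n$.
By Lemma~\ref{lem:acyclic}, every tight arc $i\to j$ has $z_j\ge z_i$, and every tight nose has
$z_j>z_i$.

\begin{proposition}\label{prop:fixed}
For every $0<\varepsilon\le\delta/n$, the vector $x=y+\varepsilon z$ is a representation following
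the ordering $v_1,\dots,v_k$. If some bounded representation follows this ordering, then $x$ is
bounded.
\end{proposition}

\begin{proof}
All $y_i$ are multiples of $\delta$, and $L_i\le y_i\le x_i<y_i+\delta$. The constraint of a tight
arc holds for $x$ by the above property of $z$, and it holds strictly for a nose. Any other arc
$i\to j$ of weight $w$ has $x_j\ge y_j\ge y_i+w+\delta>x_i+w$. So $x$ is a representation following
the ordering.

Let $\ell$ be a bounded representation following the ordering, and suppose that $x_j>U_j$. By
Lemma~\ref{lem:sweeps},
\[
y_j\le\ell_j\le U_j<x_j<y_j+\delta.
\]
Since $U_j$ is a multiple of $\delta$, we get $\ell_j=y_j$ and $z_j>0$. So some tight path ending
in $j$ contains a nose. But $\ell-y$ is non-negative, it does not decrease along tight arcs, and it
strictly increases along tight noses. Hence $\ell_j>y_j$, a contradiction.
\end{proof}

For example, for the path $v_1,\dots,v_5$ with the lower bounds $(0,0,2,0,0)$, we get
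$f=(0,0,2,2,3)$, $y=(0,1,2,2,3)$ and $x=(0,1,2,2+\varepsilon,3+\varepsilon)$.

\subsection{The Algorithm for \brep}

Let $G_t=C_1\cup\dots\cup C_t$. We call an ordering of $G_t$ \emph{feasible} if some bounded
representation of $G_t$ follows it. By Proposition~\ref{prop:fixed}, a consecutive ordering is
feasible exactly when its vector $x=y+(\delta/n)z$ satisfies the upper bounds.

The algorithm starts with the empty ordering. In round $t=1,\dots,c$, it forms two orderings of
$G_t$ by appending either candidate of $C_t$ to the ordering kept for $G_{t-1}$. If neither is
feasible, it rejects. Otherwise, among the feasible ones, it keeps one with the smallest last
coordinate of $y$. After round $c$, it outputs the vector $x$ of the kept ordering.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any output is a solution by Proposition~\ref{prop:fixed}. Conversely, suppose that a solution
exists. We show by induction that round $t$ does not reject, and that some normal solution follows
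the kept ordering on $G_t$. For $t=0$, this is Lemma~\ref{lem:normal}.

Let $\ell$ be such a solution for $t-1$, and let $e$ be its largest position on $G_t$. On $G_t$, it
follows one of the two orderings of round $t$. This ordering is thus feasible, and the last
coordinate of its vector $y$ is at most $e$ by Lemma~\ref{lem:sweeps}. So the algorithm keeps a
feasible ordering for which all coordinates of $y$ are at most $e$. Outside $G_t$, all positions in
$\ell$ are strictly greater than $e+1$. Hence, for a sufficiently small $\varepsilon>0$, we may
replace $\ell$ on $G_t$ by the vector $y+\varepsilon z$ of the kept ordering. By
Proposition~\ref{prop:fixed}, the result is the required normal solution.

It remains to bound the running time. Computing $Q$ and writing the bounds as multiples of $\delta$
takes time $O(nD(r))$. From then on, in units of $\delta/n$, all numbers are integers of
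$O(r+\log n)$ bits. They have $O(r)$ digits of $\lceil\log_2(n+1)\rceil$ bits each. So an addition,
a comparison or a multiplication by one digit takes time $O(r)$, and radix sort orders the vertices
by their lower bounds in time $O(nr)$. In a consecutive ordering, the group of $v$ is determined by
the first and the last vertex of $N[v]$. Thus the candidates and their functions $\rho$ are found
in time $O(n+m)$.

No arc leads from a component to an earlier one, so appending $C_t$ does not change $f$, $y$ and
$z$ on $G_{t-1}$. Round $t$ therefore computes and tests them only on $C_t$, using
(\ref{eq:forward}), (\ref{eq:backward}) and, for $z$, one pass in a topological order of the tight
arcs. There are $O(|C_{t-1}|+|C_t|)$ arcs ending in $C_t$. So all rounds together perform $O(n)$
additions and comparisons, which take time $O(nr)$.
\end{proof}

\section{Extending Unit Interval Representations}\label{sec:ext}

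Both reductions to Theorem~\ref{thm:main} are those of~\cite{source}.

\begin{proof}[Proof of Corollary~\ref{cor:appl}]
In an instance of \ext, the ordering of the components containing pre-drawn vertices is forced. We
find it in time $O(n+m+nD(r))$ by sorting one pre-drawn position from each of them, as above. In
any extension, the other components can be translated to the far right in an arbitrary order. So we
put them at the end of $\blt$ and apply Theorem~\ref{thm:main}. For a general instance of \brep, we
apply the theorem to each of the $c!$ orderings.
\end{proof}

\section{Conclusions}

\heading{The Running Time.}
Klav\'{\i}k et al.~\cite[Problem~1]{source} asked whether the bound $O(n^2+nD(r))$ for \ext\ can be
improved. Corollary~\ref{cor:appl} replaces its quadratic term by the time needed to read the graph.
The other term is close to the size of the output in bits. Indeed, let $q\ge n$, and pre-draw the
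ends of an $n$-vertex path at $1/q$ and $n-1+1/q$, so that $r=\Theta(\log q)$. Then the positions
$i+1/q$ for $0\le i<n$ are forced, and writing them as fractions takes $\Omega(nr)$ bits.

\heading{Representations without Bounds.}
Proposition~\ref{prop:fixed} does not assume that a representation exists. With all lower bounds
zero, it turns any consecutive ordering into a unit interval representation whose positions are
multiples of $1/n$. So Roberts' theorem~\cite{roberts} and the grid size of Corneil et
al.~\cite{corneil} are obtained along the way.

\heading{Open Problem.}
Our sweeps start at the two ends of the ordering, and a circular ordering has no ends.

\begin{problem}
Can the bounded representation problem for unit circular-arc models, as defined
in~\cite{soulignac1,soulignac2}, be solved with $O(n)$ arithmetic operations?
\end{problem}

\end{document}
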